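# Hypercyclic operators are scattering: Shkarin's theorem beyond distal systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shkarin proved that, under a connectedness hypothesis, a universal point of a map $T$ remains universal when $T$ is coupled with a minimal group rotation. This has since been extended to minimal distal systems. We prove that the product of any hypercyclic operator with *any* compact minimal system is topologically transitive. Under Shkarin's original non-linear hypotheses, we obtain his full conclusion for all point-distal minimal systems. The main tool is a necklace-splitting argument of Borsuk–Ulam type.

## 1. Introduction

All spaces are Hausdorff, and $\mathbb N=\{1,2,\dots\}$. For a continuous map $T:X\to X$, let $\mathcal U(T)$ be the set of *universal* points, those with dense forward orbit. A continuous linear operator with a universal point is *hypercyclic*. Put
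$$N_T(U,V)=\{n\in\mathbb N: T^n(U)\cap V\ne\varnothing\}.$$
The map $T$ is *transitive* if $N_T(U,V)\neq\varnothing$ for all non-empty open $U,V$. We write $(T\oplus S)(x,k)=(Tx,Sk)$.

A *minimal flow* $(K,S)$ is a homeomorphism of a non-empty compact space with all orbits dense. It is *distal* if every point is proximal only to itself, and *point-distal* if some point is.

A set $R\subseteq\mathbb N$ is a *set of topological recurrence* if every finite colouring of $\mathbb N$ admits $n<n'$ of the same colour with $n'-n\in R$.

### Previous results

Shkarin's hypothesis is the following.

> **(S)** $Y\subseteq\mathcal U(T)$ is non-empty, $T(Y)\subseteq Y$, and $Y$ is path connected, locally path connected and simply connected.

His main theorem [22, Theorem 1.1] says that, under (S), we have $Y\times K\subseteq\mathcal U(T\oplus S)$ whenever $(K,S)$ is a minimal rotation of a compact group.

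Bayart and Costakis [2] extended this to polynomial orbits in compact groups. Huang and Ye [13, Theorem 2.14] proved that a compact metric system whose product with every minimal rotation is transitive is disjoint from every minimal distal system. Li, Ruan and Yang [16] recently combined this with Shkarin's theorem. They obtained $\mathcal U(T\oplus S)=\mathcal U(T)\times K$ for hypercyclic operators on complex F-spaces and metrizable minimal **distal** flows. To my knowledge, this is the strongest previous result valid for all hypercyclic operators on such spaces.

A map is *scattering* if its product with every minimal flow is transitive. Weakly mixing maps, those for which $T\oplus T$ is transitive, are scattering [10]. However, hypercyclic operators need not be weakly mixing [5], even on Hilbert space [3].

Shkarin's theorem shows that the sets $N_T(U,V)$ are sets of recurrence for rotations. Whether every such set is a set of topological recurrence is Katznelson's open question [14]. We prove this directly for the return sets of hypercyclic operators.

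### New results

**Theorem A.** *Let $T$ be a hypercyclic operator on a real or complex topological vector space $X$.*

1. *For all non-empty open $U,V\subseteq X$, the set $N_T(U,V)$ is a set of topological recurrence.*
2. *The map $T\oplus S$ is transitive for every minimal flow $(K,S)$. More generally, it is transitive for every transitive continuous map $S$ with a dense set of uniformly recurrent points.*
3. *If $X$ and the minimal flow $K$ are metrizable, then for every $x\in\mathcal U(T)$ the set $\{k:(x,k)\in\mathcal U(T\oplus S)\}$ is a dense $G_\delta$ subset of $K$.*
4. *If the minimal flow $K$ is point-distal, then $\mathcal U(T\oplus S)=\mathcal U(T)\times K$.*

In (3), "dense $G_\delta$" cannot be replaced by "all of $K$"; see Section 6.

The next theorem strengthens Shkarin's theorem with no change in its hypothesis. Given (S), call a minimal flow $(K,S)$ *good* if $Y\times K\subseteq\mathcal U(T\oplus S)$.

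**Theorem B.** *Let $T:X\to X$ be continuous and assume (S).*

1. *For every minimal flow $(K,S)$, every continuous $(T\oplus S)$-invariant function $Y\times K\to\mathbb R$ is constant.*
2. *Every minimal compact group extension of a good flow is good. The group need not be abelian.*
3. *Every point-distal minimal flow is good.*

Shkarin's theorem is the case of (2) in which the base is a point. Part (3) covers all distal minimal flows. It also covers non-distal ones, such as the Sturmian, non-periodic Toeplitz and Thue–Morse subshifts.

Both theorems follow from one non-linear result. Let $\mathcal M$ be a commutative monoid, under composition, of continuous maps $X\to X$ with dense range. Call a map $z\mapsto a_z$ from a metric space into $\mathcal M$ *continuous* if $(z,y)\mapsto a_zy$ is continuous. Paths and homotopies in $\mathcal M$ are understood in this sense, and homotopies of paths fix the endpoints. A path $\gamma:[0,1]\to\mathcal M$ from $I$ to $T$ is always extended to $[0,\infty)$ by $\gamma(s+1)=T\gamma(s)$.

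**Theorem C.** *Let $T\in\mathcal M$ and $x\in\mathcal U(T)$, and let $\gamma$ be a path in $\mathcal M$ from $I$ to $T$. Assume:*

> **(H)** *For every neighbourhood $W$ of $x$ there are arbitrarily large $n\in\mathbb N$ and paths $\delta:[0,n]\to\mathcal M$ from $I$ to $T^n$, homotopic to $\gamma|_{[0,n]}$, such that $\delta(s)x\in W$ for all $s$.*

*Then $N_T(U,V)$ is a set of topological recurrence for all non-empty open $U,V\subseteq X$.*

### Method

For a large prime $p$, we regard a path from $I$ to $T^{pd}$ as a necklace and split it among $p$ thieves. The splittings are restricted so that some thief always receives a "small" share. A version of Hilbert's Theorem 90 then turns each splitting into a cycle of $p$ points of $X$, in which consecutive points differ by $T^d$ up to one share. A Borsuk–Ulam theorem makes one of these cycles monochromatic.

Necklace splitting with $\mathbb Z_p$-symmetry is due to Alon [1]. Joins of chessboard complexes were used as configuration spaces by Živaljević and Vrećica [25]. Borsuk–Ulam methods entered colouring problems with Lovász [17], recurrence with Kříž [15], and extreme amenability with Farah–Solecki [8] and Sabok [20].

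## 2. Three lemmas

In Sections 2 and 3 we work under the assumptions of Theorem C. Since $T$ has dense range, every tail of the orbit of $x$ is dense.

### The group of differences

Let $\mathcal G$ be the Grothendieck group of $\mathcal M$, written additively. Its elements are the differences $[a]-[b]$ with $a,b\in\mathcal M$. We have $[ab]=[a]+[b]$, and
$$[a]-[b]=[a']-[b']\iff ab'c=a'bc\ \text{ for some }c\in\mathcal M.$$
Put $t=[T]$.

A map $f$ from a metric space into $\mathcal G$ is *admissible* if $f=[f^+]-[f^-]$ for continuous $\mathcal M$-valued maps $f^\pm$. Sums and differences of admissible maps are admissible, as are their precompositions with continuous maps.

For open $U,V\subseteq X$, define
$$\mathcal N(U,V)=\{[a]-[b]:\ by\in U\text{ and }ay\in V\text{ for some }y\in X\}.$$

**Lemma 1.**

(a) *If $a,b\in\mathcal M$ and $[a]-[b]\in\mathcal N(U,V)$, then $T^qbx\in U$ and $T^qax\in V$ for some $q\ge0$.*

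(b) *If $f$ is admissible, then $f^{-1}(\mathcal N(U,V))$ is open.*

*Proof.* Consider the open set $O(a,b)=b^{-1}(U)\cap a^{-1}(V)$. For $c\in\mathcal M$ we have $O(ac,bc)=c^{-1}(O(a,b))$. As $c$ has dense range, $O(ac,bc)$ is non-empty if and only if $O(a,b)$ is.

If $ab'c=a'bc$, then $O(ab'c,bb'c)=O(a'bc,b'bc)$. Thus non-emptiness of $O(a,b)$ depends only on $[a]-[b]$.

For (a), choose $q$ with $T^qx\in O(a,b)$ and use commutativity. For (b), note that for fixed $y$ the condition $y\in O(f^+(z),f^-(z))$ is open in $z$. ∎

### The space of splittings

Let $r\in\mathbb N$ and let $p$ be an odd prime. Put
$$m=2r,\qquad \nu=(p+1)/2.$$
Consider matrices $\xi=(\xi_{lj})$ with rows $1\le l\le m\nu$ and columns $j\in\mathbb Z_p=\mathbb Z/p\mathbb Z$. The rows $(i-1)\nu<l\le i\nu$ form *block $i$*, for $1\le i\le m$.

Let $\Xi$ be the compact set of such matrices satisfying the following conditions:

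- the entries are non-negative and have sum $1$;
- each row has at most one non-zero entry;
- within each block, each column has at most one non-zero entry.

The formula $(\sigma\xi)_{lj}=\xi_{l,j+1}$ defines a free action of $\mathbb Z_p$ on $\Xi$.

**Lemma 2.** *If $\Xi$ is covered by closed sets $F_1,\dots,F_r$, then some $F_c$ contains a whole $\sigma$-orbit.*

*Proof.* The space $\Xi$ is the join of $m$ copies of the chessboard complex $\Delta_{\nu,p}$, whose faces are the non-attacking rook placements on a $\nu\times p$ board. For $p\ge2\nu-1$, this complex is $(\nu-2)$-connected [4]. The join of an $a$-connected and a $b$-connected complex is $(a+b+2)$-connected [18, §4.4]. Hence $\Xi$ is $(m\nu-2)$-connected, and
$$m\nu-2=r(p+1)-2\ge r(p-1)-1.$$

Define $f:\Xi\to\mathbb R^r$ by $f(\xi)=(\operatorname{dist}(\xi,F_c))_{c\le r}$, with distance $1$ to the empty set. Suppose $f$ is constant on no orbit. Subtracting the mean from $(f(\sigma^j\xi))_{j\in\mathbb Z_p}$ and normalising gives an equivariant map from $\Xi$ to the unit sphere of
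$$\Big\{(v_j)\in(\mathbb R^r)^p:\ \sum_jv_j=0\Big\}.$$
This sphere has dimension $r(p-1)-1$, and $\mathbb Z_p$ acts freely on it because $p$ is prime. This contradicts Dold's theorem [18, §6.2]: there is no equivariant map from an $n$-connected $\mathbb Z_p$-space to a free $\mathbb Z_p$-complex of dimension at most $n$.

So $f$ is constant on the orbit of some $\xi$. Any $F_c$ containing $\xi$ contains that orbit. ∎

Let
$$\theta_l(\xi)=\sum_{l'\le l}\sum_j\xi_{l'j}\qquad(0\le l\le m\nu).$$
These functions are continuous and $\sigma$-invariant. A matrix $\xi$ cuts any interval $[0,L]$ into the *pieces* $[L\theta_{l-1},L\theta_l]$. We say that $j$ *owns* the $l$-th piece if $\xi_{lj}>0$. Every non-degenerate piece has exactly one owner, and each $j$ owns at most one piece of each block.

For $\eta:[0,L]\to\mathcal G$, define the *share* of $j$ by
$$\operatorname{sh}_j(\eta,\xi)=\sum_{l=1}^{m\nu}\Big(\eta\big(L\theta_{l-1}(\xi)+L\xi_{lj}\big)-\eta\big(L\theta_{l-1}(\xi)\big)\Big).$$
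This is the sum of the increments of $\eta$ over the pieces owned by $j$. It is additive in $\eta$, and
$$\sum_{j\in\mathbb Z_p}\operatorname{sh}_j(\eta,\xi)=\eta(L)-\eta(0),\qquad \operatorname{sh}_j(\eta,\sigma\xi)=\operatorname{sh}_{j+1}(\eta,\xi).\tag{1}$$
If $(z,s)\mapsto\eta_z(s)$ is admissible, the defining formula shows that $(z,\xi)\mapsto\operatorname{sh}_j(\eta_z,\xi)$ is admissible.

The next lemma is the version of Hilbert's Theorem 90 that we need.

**Lemma 3.** *Let $\alpha:[0,1]\times\Xi\to\mathcal G$ be admissible, with $\sum_{j=0}^{p-1}\alpha(u,\sigma^j\xi)=0$ for all $u,\xi$. Then there is an admissible $\Psi:\Xi\to\mathcal G$ such that*
$$\Psi(\sigma\xi)-\Psi(\xi)=\alpha(1,\xi)-\alpha(0,\xi).$$

*Proof.* For $j\ge 0$ put $A_j(u,\xi)=\sum_{i=0}^{j-1}\alpha(u,\sigma^i\xi)$. By hypothesis, this depends only on $j$ modulo $p$. Also,
$$A_{j+1}(u,\xi)-A_j(u,\sigma\xi)=\alpha(u,\xi).$$
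The map
$$\Psi(\xi)=-\sum_{j\in\mathbb Z_p}\operatorname{sh}_j\big(A_j(\cdot,\xi),\xi\big)$$
is admissible. By (1),
$$\begin{aligned}\Psi(\sigma\xi)-\Psi(\xi)&=\sum_j\operatorname{sh}_{j+1}\big(A_{j+1}(\cdot,\xi)-A_j(\cdot,\sigma\xi),\ \xi\big)\\&=\sum_j\operatorname{sh}_{j+1}\big(\alpha(\cdot,\xi),\xi\big)=\alpha(1,\xi)-\alpha(0,\xi).\qquad\blacksquare\end{aligned}$$

## 3. Proof of Theorem C

Fix non-empty open $U,V\subseteq X$ and a colouring of $\mathbb N$ with $r$ colours. Put $m=2r$. Choose $e\ge0$ and $d\ge1$ with $T^ex\in U$ and $T^{e+d}x\in V$. Set
$$W=T^{-e}(U)\cap T^{-e-d}(V),\qquad \mathcal W=\mathcal N(W,W).$$
Then $W$ is an open neighbourhood of $x$, and $\mathcal W=-\mathcal W$. If $ay,by\in W$, then $b(T^ey)\in U$ and $T^da(T^ey)\in V$. Hence
$$dt-\mathcal W\subseteq\mathcal N(U,V).\tag{2}$$

### Step 1. Short paths at $m$ successive scales

We choose integers $n_1,\dots,n_m\ge2d$ and paths $\delta_i:[0,n_i]\to\mathcal M$ from $I$ to $T^{n_i}$, homotopic to $\gamma|_{[0,n_i]}$, such that
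$$\delta_1(s_1)\cdots\delta_m(s_m)x\in W\qquad\text{for all }s_i\in[0,n_i].\tag{3}$$

The choice is inductive. Let $W_0=W$. Given an open neighbourhood $W_{i-1}$ of $x$, apply (H) to it to obtain $\delta_i$, and put
$$W_i=\{y:\delta_i(s)y\in W_{i-1}\text{ for all }s\in[0,n_i]\}.$$
This set contains $x$, and it is open by compactness of $[0,n_i]$. Property (3) follows.

Extend $\delta_i$ to $[0,\infty)$ by $\delta_i(s+n_i)=T^{n_i}\delta_i(s)$. Put $\delta_{m+1}=\gamma$ and $N=n_1\cdots n_m$. Multiplying the given homotopies by powers of $T^{n_i}$ and placing them side by side shows that each $\delta_i|_{[0,N]}$ is homotopic to $\gamma|_{[0,N]}$.

Join homotopies from $\delta_i|_{[0,N]}$ to $\delta_{i+1}|_{[0,N]}$, for $1\le i\le m$, and extend by powers of $T^N$. This gives a continuous map
$$H:\Omega=[1,m+1]\times[0,\infty)\to\mathcal M$$
satisfying
$$H(i,s)=\delta_i(s)\ \ (i=1,\dots,m+1),\qquad H(\kappa,0)=I,\qquad H(\kappa,s+N)=T^NH(\kappa,s).$$
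Write $h=[H]$. We use the maximum metric on $\Omega$ and its powers.

### Step 2. A tolerance independent of $p$

For $\varepsilon\in(0,1/m]$ and $1\le i\le m$, call a pair $(z,z')\in\Omega^2$ *$i$-tame* if one of the following holds:

- (T1) $\operatorname{dist}(z,z')\le m\varepsilon$;
- (T2) $z,z'\in\{i\}\times[qn_i,(q+1)n_i]$ for some integer $q\ge0$.

We claim that $\varepsilon$ can be chosen so that
$$(z_i,z_i')\text{ is $i$-tame for all }i\le m\quad\Longrightarrow\quad\sum_{i=1}^m\big(h(z_i')-h(z_i)\big)\in\mathcal W.\tag{4}$$

Let $\Omega_0=[1,m+1]\times[0,N+1]$. The sum in (4) defines an admissible map $F:(\Omega_0^2)^m\to\mathcal G$. Let $C_i\subseteq\Omega_0^2$ be the union of the diagonal and $(\{i\}\times[0,n_i])^2$, and put $C=\prod_iC_i$.

Every value of $F$ on $C$ has the form
$$[\delta_1(s'_1)\cdots\delta_m(s'_m)]-[\delta_1(s_1)\cdots\delta_m(s_m)],\qquad s_i,s_i'\in[0,n_i],$$
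where we take $s_i=s_i'=0$ for a diagonal pair. By (3), $F(C)\subseteq\mathcal W$. By Lemma 1(b) and compactness, there is $\varepsilon\in(0,1/m]$ such that $F$ maps the closed $m\varepsilon$-neighbourhood of $C$ into $\mathcal W$.

A pair of type (T1) can be translated, in the second coordinate and by a multiple of $N$, into $\Omega_0^2$. There it lies within $m\varepsilon$ of the diagonal. A pair of type (T2) can be translated by a multiple of $n_i$ into $C_i$. Neither translation changes $h(z')-h(z)$. This proves (4).

Now fix an odd prime
$$p>2m(\varepsilon^{-1}+2).\tag{5}$$
Put $P=pd$, and let $\Xi$ be the space of Section 2 for these $r$ and $p$.

### Step 3. The necklace

For $\xi\in\Xi$ let $\tau_i(\xi)=P\theta_{i\nu}(\xi)$. Thus $0=\tau_0\le\dots\le\tau_m=P$. When $\xi$ cuts $[0,P]$, the pieces of block $i$ tile $[\tau_{i-1},\tau_i]$.

Let $\chi(v)=\min(1,\max(0,v))$. For $u\in[0,1]$ and $s\in[0,P]$, define
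$$\kappa_{u,\xi}(s)=m+1-u\sum_{i=1}^m\chi\big(\tau_i(\xi)-s\big),\qquad \eta_{u,\xi}(s)=h\big(\kappa_{u,\xi}(s),s\big).$$
The map $(u,\xi,s)\mapsto\eta_{u,\xi}(s)$ is admissible. Since $\kappa_{u,\xi}(P)=m+1$, we have
$$\eta_{u,\sigma\xi}=\eta_{u,\xi},\qquad\eta_{u,\xi}(0)=0,\qquad\eta_{u,\xi}(P)=Pt,\qquad\eta_{0,\xi}(s)=[\gamma(s)].\tag{6}$$
The function $\kappa_{1,\xi}$ is $m$-Lipschitz, and
$$\kappa_{1,\xi}(s)=i\qquad\text{whenever }\tau_{i-1}\le s\le\tau_i-1.\tag{7}$$

Put $w(\xi)=\operatorname{sh}_0(\eta_{1,\xi},\xi)$. By (1) and (6),
$$w(\sigma^j\xi)=\operatorname{sh}_j(\eta_{1,\xi},\xi).$$

### Step 4. Some share is small

We show that
$$\text{for every }\xi\in\Xi\text{ there is }j\in\mathbb Z_p\text{ with }w(\sigma^j\xi)\in\mathcal W.\tag{8}$$

Call a piece of block $i$ *bad* if either

- it has length greater than $\varepsilon$ and meets $[\tau_i-1,\tau_i]$, or
- its interior contains a multiple of $n_i$.

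Block $i$ has at most $\varepsilon^{-1}+1$ pieces of the first kind, since all but the leftmost lie inside $[\tau_i-1,\tau_i]$. It has at most $(\tau_i-\tau_{i-1})/n_i+1$ pieces of the second kind. As $n_i\ge2d$, the total number of bad pieces is at most
$$m(\varepsilon^{-1}+2)+\frac P{2d}=m(\varepsilon^{-1}+2)+\frac p2<p,$$
by (5). Hence some $j$ owns no bad piece.

Suppose this $j$ owns a piece $[s,s']$ of block $i$. It owns no other piece of that block. Put
$$z_i=(\kappa_{1,\xi}(s),s),\qquad z_i'=(\kappa_{1,\xi}(s'),s').$$
If $s'-s\le\varepsilon$, this pair satisfies (T1). Otherwise $[s,s']\subseteq[\tau_{i-1},\tau_i-1]$ and its interior contains no multiple of $n_i$. The pair then satisfies (T2), by (7).

If $j$ owns no piece of block $i$, take any $z_i=z_i'$. Now
$$w(\sigma^j\xi)=\sum_{i=1}^m\big(h(z_i')-h(z_i)\big),$$
and (4) gives (8).

### Step 5. From splittings to cycles

Define $\zeta_u:[0,P]\to\mathcal G$, for $u\in[0,1]$, by
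$$\zeta_u(q+s)=[\gamma(u)^q\gamma(us)]\qquad(q=0,\dots,P-1,\ \ 0\le s\le1).$$
The $\mathcal M$-valued formulas agree at the integer points, so $(u,s)\mapsto\zeta_u(s)$ is admissible. Moreover,
$$\zeta_u(0)=0,\qquad\zeta_u(P)=P[\gamma(u)],\qquad\zeta_0=0,\qquad\zeta_1(s)=[\gamma(s)].$$

Consider the admissible maps
$$\alpha(u,\xi)=d[\gamma(u)]-\operatorname{sh}_0(\zeta_u,\xi),\qquad \beta(u,\xi)=dt-\operatorname{sh}_0(\eta_{u,\xi},\xi).$$
By (1), (6) and $P=pd$, both have sum zero over every $\sigma$-orbit. Also,
$$\alpha(0,\xi)=0,\qquad\alpha(1,\xi)=\beta(0,\xi),\qquad\beta(1,\xi)=dt-w(\xi).$$
Apply Lemma 3 to $\alpha$ and to $\beta$, and add the results. We obtain an admissible $\Psi=[\Psi^+]-[\Psi^-]$ with $\Psi(\sigma\xi)-\Psi(\xi)=dt-w(\xi)$.

Define the continuous map
$$\Phi:\Xi\to\mathcal M,\qquad\Phi(\xi)=\Psi^+(\xi)\prod_{j=1}^{p-1}\Psi^-(\sigma^j\xi).$$
The difference $[\Phi]-\Psi$ is $\sigma$-invariant. Therefore
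$$[\Phi(\sigma\xi)]-[\Phi(\xi)]=dt-w(\xi).\tag{9}$$

### Step 6. A monochromatic pair

For each colour $c$, let
$$X_c=\bigcap_{n_0\ge1}\overline{\{T^nx:\ n\ge n_0,\ n\text{ has colour }c\}}.$$
These closed sets cover $X$, because there are finitely many colours and every tail of the orbit is dense. So the $r$ closed sets $F_c=\{\xi:\Phi(\xi)x\in X_c\}$ cover $\Xi$.

By Lemma 2, some $F_c$ contains a whole orbit. By (8), that orbit contains a point $\xi$ with $w(\xi)\in\mathcal W$. By (2), (9) and Lemma 1(a), there is $q\ge0$ such that
$$\Phi(\xi)x\in T^{-q}(U),\qquad\Phi(\sigma\xi)x\in T^{-q}(V).$$
Both points belong to $X_c$. We can therefore choose $n$ of colour $c$ with $T^{n+q}x\in U$, and then $n'>n$ of colour $c$ with $T^{n'+q}x\in V$. Thus $n'-n\in N_T(U,V)$. ∎

## 4. Products, and the proof of Theorem A(1)–(3)

The passage from recurrence to products is standard, and we include it for completeness. A point is *uniformly recurrent* if it returns to each of its neighbourhoods with bounded gaps. Every point of a minimal flow has this property.

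**Proposition 4.** *Let $T:X\to X$ be continuous, and suppose that $N_T(U,V)$ is a set of topological recurrence for all non-empty open $U,V$.*

(a) *If $S$ is a transitive continuous map with a dense set of uniformly recurrent points, then $T\oplus S$ is transitive.*

(b) *If $X$ is second countable, $(K,S)$ is a metrizable minimal flow and $x\in\mathcal U(T)$, then $\{k:(x,k)\in\mathcal U(T\oplus S)\}$ is a dense $G_\delta$ subset of $K$.*

*Proof.* (a) Let $U\times A$ and $V\times B$ be non-empty open rectangles. Choose $j\in N_S(A,B)$ and a uniformly recurrent point $z\in A'=A\cap S^{-j}(B)$. Colour $n\in\mathbb N$ by the least $i\ge0$ with $S^{n+i}z\in A'$. This uses finitely many colours.

Since $T$ is transitive, it has dense range, so $T^{-j}(V)\neq\varnothing$. Hence there are $n<n'$ of the same colour with $n'-n\in N_T(U,T^{-j}(V))$. By the choice of colouring, $n'-n\in N_S(A',A')$. Thus
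$$n'-n+j\in N_T(U,V)\cap N_S(A,B).$$

(b) Let $A\subseteq K$ be non-empty and open, and let $E$ be the closure of $\bigcup_{n\ge0}\{T^nx\}\times S^n(A)$. By minimality, $K=\bigcup_{i=0}^LS^i(A)$ for some $L$. The closed set $\bigcup_{i=0}^L(I\oplus S^i)(E)$ therefore contains every $\{T^nx\}\times K$, so it equals $X\times K$. Hence $E$ has non-empty interior. As $E$ is closed and forward invariant, (a) gives $E=X\times K$.

Since $A$ was arbitrary, for all non-empty open $V\subseteq X$ and $B\subseteq K$ the open set
$$\{k:\ (T^nx,S^nk)\in V\times B\text{ for some }n\ge0\}$$
is dense in $K$. Intersect these sets over countable bases and apply Baire's theorem. ∎

**Proof of Theorem A(1)–(3).** We use Wengenroth's theorem [24]: if $T$ is hypercyclic on a topological vector space, then $Q(T)$ has dense range for every non-zero polynomial $Q$. It follows that
$$\mathcal M=\operatorname{conv}\{I,T,T^2,\dots\}$$
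is a commutative monoid of maps with dense range. Take $x\in\mathcal U(T)$ and $\gamma(s)=(1-s)I+sT$ for $0\le s\le 1$.

Every neighbourhood of $x$ contains $x+B$ for some balanced neighbourhood $B$ of $0$. There are arbitrarily large $n$ with $T^nx-x\in B$. For these $n$, the path
$$\delta(s)=(1-s/n)I+(s/n)T^n\qquad(0\le s\le n)$$
satisfies $\delta(s)x\in x+B$. It is homotopic to $\gamma|_{[0,n]}$ through $(1-v)\delta(s)+v\gamma(s)$, $0\le v\le1$. Thus (H) holds.

Theorem C gives (1), and Proposition 4 gives (2) and (3). For (3), note that $X$ is separable, and hence second countable when metrizable. ∎

## 5. Proof of Theorem B and Theorem A(4)

Assume (S) and fix $x\in Y$. Every forward orbit in $Y$ is dense in $Y$, and $Y$ is dense in $X$. So a minimal flow $(K,S)$ is good exactly when $Y\times K$ has no non-empty proper closed invariant subset. In this section, "invariant set" means forward invariant set.

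### Proof of B(1)

Let $f:Y\times K\to\mathbb R$ be continuous with $f(Ty,Sk)=f(y,k)$. Since $K$ is compact, the map
$$\varphi:Y\to C(K),\qquad\varphi(y)=f(y,\cdot),$$
is norm continuous. It satisfies $\varphi(Ty)=\Lambda\varphi(y)$, where $\Lambda\psi=\psi\circ S^{-1}$ is an invertible isometry of $C(K)$.

Let $\Gamma$ be the closure of $\{\Lambda^n\varphi(x):n\in\mathbb Z\}$ in $C(K)$. It is the Hausdorff completion of $\mathbb Z$ for the translation-invariant pseudometric
$$(n,n')\mapsto\|\Lambda^n\varphi(x)-\Lambda^{n'}\varphi(x)\|.$$
Thus $\Gamma$ is an abelian topological group with identity $\varphi(x)$, and $\Lambda$ acts on it as translation by $\varphi(Tx)$. Density of the orbit of $x$ gives $\varphi(Y)\subseteq\Gamma$.

For each $j\ge0$, the point $\varphi(x)$ lies in the closure of $\{\Lambda^n\varphi(x):n\ge j\}$. Applying $\Lambda^{-j}$ shows that the forward orbit of $\varphi(x)$ is dense in $\Gamma$.

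We check (H) for $\Lambda|_\Gamma$ and the point $\varphi(x)$. Take $\mathcal M$ to be the group of translations of $\Gamma$, identified with $\Gamma$. Choose a path $\gamma_0$ in $Y$ from $x$ to $Tx$, extend it by $\gamma_0(s+1)=T\gamma_0(s)$, and put $\gamma=\varphi\circ\gamma_0$.

Let $W$ be a neighbourhood of $\varphi(x)$. By local path connectedness, for arbitrarily large $n$ there is a path $\delta_0:[0,n]\to\varphi^{-1}(W)$ from $x$ to $T^nx$. By simple connectedness, $\delta_0$ is homotopic in $Y$ to $\gamma_0|_{[0,n]}$. So $\delta=\varphi\circ\delta_0$ satisfies (H).

By Theorem C and Proposition 4(a), $\Lambda\oplus S$ is transitive on $\Gamma\times K$. The evaluation $(\psi,k)\mapsto\psi(k)$ is continuous and invariant on this space, hence constant. Since $f(y,k)=\varphi(y)(k)$, the function $f$ is constant. ∎

### Proof of B(2)

We use a coset-valued map, as in [9, 22]. Recall that if $\pi:K'\to K$ is a continuous map between compact spaces, then $I\oplus\pi:Y\times K'\to Y\times K$ is a closed map.

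Let $(K',S)$ be a minimal flow. Suppose a compact group $G$ acts continuously on $K'$, commuting with $S$, and that $K=K'/G$ is good. Let $G$ act on $Y\times K'$ through the second coordinate.

Every non-empty closed invariant set $E\subseteq Y\times K'$ projects onto $Y\times K$. In particular, its fibre over $x$ is non-empty and compact. By Zorn's lemma, $E$ contains a minimal non-empty closed invariant set. It therefore suffices to show that $E=Y\times K'$ when $E$ is minimal.

The sets $gE$, $g\in G$, cover $Y\times K'$. They are minimal, so any two are equal or disjoint. For fixed $z_0\in E$, the subgroup
$$G_0=\{g:gE=E\}=\{g:gz_0\in E\}$$
is closed. Define $F:Y\times K'\to G/G_0$ by $F(z)=gG_0$ for $z\in gE$. This map is invariant under $T\oplus S$.

It is also continuous. The preimage of a closed subset of $G/G_0$ has the form $CE$ with $C\subseteq G$ compact, and such a set is closed.

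Continuous real functions separate the points of $G/G_0$. By B(1), $F$ is therefore constant, and $E=Y\times K'$. ∎

### Proof of B(3)

Factors and inverse limits of good flows are good, directly from the definition.

Minimal almost one-to-one extensions of good flows are also good. Indeed, let $\pi:K'\to K$ be such an extension, so that the set $K'_0=\{k:\pi^{-1}(\pi k)=\{k\}\}$ is dense. A non-empty closed invariant subset of $Y\times K'$ projects onto $Y\times K$. It therefore contains $Y\times K_0'$, and hence is the whole space.

Every isometric extension $K'\to K$ of metrizable minimal flows is a factor of a minimal compact group extension of $K$ (see [6]). By B(2), such extensions preserve goodness.

The Veech structure theorem [23], in the form completed by Ellis [7], states the following. Every metrizable point-distal minimal flow is a factor of a metrizable minimal flow obtained from the one-point flow by a transfinite sequence of isometric extensions, almost one-to-one extensions and inverse limits. By transfinite induction, every metrizable point-distal minimal flow is good.

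Finally, every minimal flow is the inverse limit of its metrizable factors, and factors of point-distal minimal flows are point-distal [6]. ∎

**Proof of Theorem A(4).** Let $x\in\mathcal U(T)$, and put
$$Y=\{Q(T)x:\ Q\text{ a polynomial},\ Q(1)=1\}.$$
This set is $T$-invariant and contains $x$. By Wengenroth's theorem it lies in $\mathcal U(T)$. It is an affine subspace, hence contractible, and balanced neighbourhoods show that it is locally path connected. So (S) holds, and B(3) gives $\{x\}\times K\subseteq\mathcal U(T\oplus S)$. The inclusion $\mathcal U(T\oplus S)\subseteq\mathcal U(T)\times K$ is clear. ∎

## 6. Consequences and limits

**Weighted orbits.** Let $\lambda_n=\psi(S^nk)$, where $(K,S)$ is a point-distal minimal flow, $k\in K$ is arbitrary, and $\psi$ is a continuous scalar function that is not identically zero. By Theorem A(4), the set $\{\lambda_nT^nx:n\ge0\}$ is dense for every hypercyclic vector $x$ of every operator $T$. For example, $\lambda_n$ may be the $\pm1$ Thue–Morse sequence. Such non-distal weights are not covered by the distality criterion of [16, Theorem 2].

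**Glasner's problem.** Glasner [11] asked whether every monothetic group without non-trivial continuous characters is *extremely amenable*, meaning that each of its continuous actions on a non-empty compact space has a fixed point. For the groups in the next corollary, Shkarin's theorem gives the absence of characters. Theorem B gives the fixed point.

**Corollary 5.** *Let $\Gamma$ be a path connected, locally path connected and simply connected topological group. If $\{g^n:n\ge0\}$ is dense in $\Gamma$ for some $g$, then $\Gamma$ is extremely amenable.*

*Proof.* Hypothesis (S) holds with $X=Y=\Gamma$ and $Ty=gy$. Any non-empty compact $\Gamma$-space contains a minimal one, say $K$. The action of $g$ makes $K$ a minimal flow. For real $\psi\in C(K)$, the function $(y,k)\mapsto\psi(y^{-1}k)$ is continuous and invariant, hence constant by B(1). So $K$ is a point. ∎

**Exceptional points in Theorem A(3) do occur.** On $\ell^2$, let
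$$(Tu)_j=\sqrt{\tfrac{j+2}{j+1}}\;u_{j+1}\qquad(j\ge0).$$
This operator is hypercyclic [21]. Fix $x\in\mathcal U(T)$, and put
$$U=\{u:|u_0|>1,\ \|u\|<2\},\qquad A=\{n\ge0:T^nx\in U\}.$$
Since $(T^ju)_0=\sqrt{j+1}\,u_j$, every $n\in A$ satisfies
$$\sum_{j\ge0,\ n+j\in A}\frac1{j+1}\le\|T^nx\|^2<4.$$
Thus $A$ is not piecewise syndetic, so its complement is thickly syndetic.

Huang and Ye [12] proved that every thickly syndetic set contains a set $\{n\ge0:S^nk\in B\}$, where $(K,S)$ is a compact metric minimal system, $k\in K$, and $B$ is non-empty and open. Passing to the natural extension, we may take $S$ invertible. The orbit of $(x,k)$ then misses $U\times B$. So Shkarin's conclusion for *all* $k$ cannot extend to all minimal flows.

**What is not proved here.** Under (S) alone, I do not know whether $T\oplus S$ is transitive for every minimal flow. A positive answer to Katznelson's question would imply it. Under (S) alone, the results above give constancy of continuous invariant functions for all minimal flows, and the full conclusion for point-distal ones. For hypercyclic operators, Theorem A settles the question.
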